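\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\hX}{\widehat X}
\newcommand{\tU}{\widetilde U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fs}{\mathfrak s}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[Deformations under the Optimal Tail Condition]{On Finite Rank Deformations of Wigner Matrices under the Optimal Tail Condition}
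\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the joint asymptotic distribution of the outliers of a finite rank deformation of a Wigner matrix when the off-diagonal entries satisfy only $\P(|W_{ij}|>s)=o(s^{-4})$. This condition is necessary for i.i.d.\ entries and allows an infinite fourth moment. The eigenvectors of the deformation are arbitrary, and its eigenvalues may approach the critical value. We give a necessary and sufficient condition for the outliers to fluctuate on the scale $N^{-1/2}$ and identify the scale when it fails. Near the critical value, including the critical window, the largest eigenvalues are distributed as in the Gaussian case. This extends results of Pizzo, Renfrew, and Soshnikov \cite{PRS}, \cite{RS} and of Knowles and Yin \cite{KY2}.
\end{abstract}
\maketitle

\section{\bf Introduction and Formulation of Main Results}

Consider an $N\times N$ real symmetric ($\beta=1$) or Hermitian ($\beta=2$) random matrix $W_N=(W_{ij})$ whose entries $W_{ij}$, $i\le j$, are independent and centered, and put $X_N=W_N/\sqrt N$. For $\beta=1$ the off-diagonal entries have variance $1$. For $\beta=2$ their real and imaginary parts are independent with variance $1/2$. The laws may depend on $i,j,N$. We assume that, for some constant $C_0$ and all $s,\epsilon>0$,
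\begin{gather}
\P(|W_{ij}|>s)\le C_0s^{-4}\quad(i\ne j),\qquad \P(|W_{ii}|>s)\le C_0s^{-2},\label{tail1}\\
\lim_{N\to\infty}\sum_{i\le j}\P\big(|W_{ij}|>\epsilon\sqrt N\big)=0.\label{tail2}
\end{gather}
In the \emph{i.i.d.\ case}, where the off-diagonal entries have one fixed law and the diagonal entries another, these conditions say that
\begin{equation}\label{tailiid}
s^4\,\P(|W_{12}|>s)\to0,\qquad s^2\,\P(|W_{11}|>s)\to0\qquad(s\to\infty).
\end{equation}
The first of them is the criterion of Lee and Yin \cite{LY} for the Tracy--Widom law. We write
\[
R(z)=(z-X_N)^{-1},\qquad g(z)=\tfrac12\big(z-\sqrt{z^2-4}\big)
\]
for the resolvent and for the Stieltjes transform of the semicircle law. Thus $g+1/g=z$ and $|g|\le1$.

The object of this paper is the matrix
\[
M_N=X_N+A_N,\qquad A_N=U\Theta U^*,\qquad\Theta=\operatorname{diag}(\theta_1,\dots,\theta_r),
\]
with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. Here $r$ is fixed, $\theta_1\ge\dots\ge\theta_r$, and $U$ is an $N\times r$ matrix with orthonormal columns, real if $\beta=1$. Both $U$ and $\Theta$ are deterministic and may depend on $N$. An eigenvalue $\theta>1$ of $A_N$ creates an outlier of $M_N$ near $\rho(\theta)=\theta+1/\theta$.

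The subject goes back to \cite{FK}, and the phase transition at $\theta=1$ to \cite{BBP}, \cite{P}, \cite{FP}. Capitaine, Donati-Martin, and F\'eral \cite{CDF}, \cite{CDF1} found that the fluctuations of the outliers depend on $U$ and on the law of the entries. Pizzo, Renfrew, and Soshnikov \cite{PRS} proved, for fixed $\Theta$ and bounded fifth moments, that these fluctuations are of order $N^{-1/2}$. They found the limit for eigenvectors with fixed finite support (Case A), and for eigenvectors with vanishing sup norm (Case B) and support of size $o(\sqrt N)$. Renfrew and Soshnikov \cite{RS} removed the restriction on the support and treated Cases A and B under a fourth moment condition of Lindeberg type.

Knowles and Yin \cite{KY1}, \cite{KY2} allowed arbitrary $U$ and $N$-dependent $\Theta$, for entries with subexponential decay. They remark that this decay should not be essential. Their limit law, however, contains the fourth moments, which may be infinite under (\ref{tailiid}). Under weaker assumptions there are first order results \cite{D}, \cite{GHLZ}. For spiked covariance matrices, Jiang and Bai \cite{JB} use the tail condition in (\ref{tailiid}), together with a delocalization assumption that suppresses the contribution of the fourth moment.

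Our main theorem makes no assumption on $U$ and needs no fourth moment. Fix $L>0$, $0<\gamma<1/3$, and $1\le k_+\le r$, set $\theta_{r+1}=0$, and suppose that
\begin{equation}\label{gap}
\|A_N\|\le L,\qquad\theta_{k_+}-\max(\theta_{k_++1},1)\ge N^{-1/3+\gamma}.
\end{equation}
In the spirit of \cite{KY2}, we split $\{1,\dots,k_+\}$ into groups $\pi_1,\dots,\pi_m$ of consecutive integers. The indices $a$ and $a+1$ belong to the same group if
\[
\theta_a-\theta_{a+1}\le N^{\gamma/2}/t(\theta_a),\qquad\text{where }t(\theta)=\sqrt{N(\theta^2-1)}.
\]
If $\Theta$ does not depend on $N$, one can take for $k_+$ the number of $\theta_a>1$, and the groups consist of equal eigenvalues. Let $U_j$ and $\Theta_j$ be the columns of $U$ and the block of $\Theta$ indexed by $\pi_j$, and set
\[
\vartheta_j=\max_{a\in\pi_j}\theta_a,\qquad\rho_j=\rho(\vartheta_j),\qquad s_j=\sqrt{\vartheta_j^2-1},\qquad c_j=\frac{\vartheta_j^2}{\vartheta_j^2-1}.
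\]
Define a random diagonal matrix $D$ and a deterministic matrix $M_3$ with zero diagonal by
\[
D_{ii}=\frac1{\sqrt N}\sum_{n\ne i}\big(|W_{in}|^2-1\big),\qquad(M_3)_{in}=\E\big(|W_{in}|^2W_{in}\big)\quad(i\ne n).
\]
Let $\Gamma_1,\dots,\Gamma_m$ be centered, jointly Gaussian, real symmetric (Hermitian) matrices of sizes $|\pi_j|$, independent of $W_N$, such that
\begin{equation}\label{Gamma}
\V\sum_j\Tr B_j\Gamma_j=\frac2\beta\bigg[\sum_j\frac{\Tr B_j^2}{\vartheta_j^2-1}-\sum_{i=1}^N\Big(\sum_j\frac{(U_jB_jU_j^*)_{ii}}{\vartheta_j}\Big)^2\bigg]
\end{equation}
for all real symmetric (Hermitian) $B_j$. Here $\V$ denotes the variance. The right side is nonnegative, because the sum over $i$ is at most $\sum_j\vartheta_j^{-2}\Tr B_j^2$. Finally, let
\begin{equation}\label{V}
V_j=U_j^*\Big(W_N+\frac{D}{\vartheta_j}+\frac{M_3}{N\vartheta_j^2}\Big)U_j+\Gamma_j.
\end{equation}
For random vectors of bounded dimension, we write $\xi_N\approx\zeta_N$ if $\E F(\xi_N)-\E F(\zeta_N)\to0$ uniformly over all $1$-Lipschitz $F$ with $|F|\le1$. The sequences need not be tight.

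\begin{theorem}\label{thm:main}
Assume (\ref{tail1}), (\ref{tail2}), and (\ref{gap}). Let $y_a$, $a\in\pi_j$, be the decreasingly ordered eigenvalues of $V_j+\sqrt N(\Theta_j-\vartheta_j)$. Then, jointly in $1\le j\le m$ and $a\in\pi_j$,
\[
\Big(s_j\,c_j\sqrt N\,(\lambda_a-\rho_j)\Big)_{j,a}\approx\big(s_j\,y_a\big)_{j,a}.
\]
\end{theorem}

\begin{remark}
The matrix $V_j-\Gamma_j$ is a sum of independent terms, one for each entry of $W_N$, so its limits follow from classical theorems. Suppose that $\Theta$ is fixed and the fourth moments are bounded. Then $V_j$ is tight, which is the first assertion of Theorem 1.2 in \cite{PRS}. If $U_j=e_1$ in the i.i.d.\ case, then $V_j$ converges in law to $W_{11}$ plus an independent centered Gaussian variable of variance
\[
\frac{\E|W_{12}|^4-4+\beta}{\vartheta_j^2}+\frac{2}{\beta(\vartheta_j^2-1)},
\]
as in Theorem 1.3 of \cite{PRS}. In Case B the term containing $D$ vanishes in the limit, and one obtains the shifted GOE (GUE) matrix of \cite{RS}.
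\end{remark}

If the fourth moment is infinite, the term containing $D$ can change the order of the fluctuations.

\begin{theorem}\label{thm:tight}
Consider the i.i.d.\ case under (\ref{tailiid}). Let $\Theta$ be independent of $N$, fix a group $\pi_j$, and put
\[
b_N^2=\E\big(|W_{12}|^4\mathbf 1_{|W_{12}|\le N^{1/4}}\big)\sum_{i=1}^N(U_jU_j^*)_{ii}^2.
\]
The sequence $\big(\sqrt N(\lambda_a-\rho_j)\big)_{a\in\pi_j}$ is tight if and only if $b_N$ is bounded. If $b_N\to\infty$, then $\vartheta_jc_j\sqrt N\,b_N^{-1}\sum_{a\in\pi_j}(\lambda_a-\rho_j)$ converges in distribution to a standard normal variable.
\end{theorem}

Thus $N^{-1/2}$ is the correct scale for every $U$ exactly when the fourth moment is finite. For example, if $\P(|W_{12}|>s)\sim s^{-4}/\log s$ and $A_N=\theta e_1e_1^*$ with $\theta>1$, the outlier fluctuates on the scale $\sqrt{(\log\log N)/N}$. With an infinite fourth moment, tightness can fail even in Case B.

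\begin{remark}
Condition (\ref{tailiid}) cannot be weakened. The argument is that of \cite{LY}. Suppose that $s^4\P(|W_{12}|>s)\ge c>0$ along a sequence $s\to\infty$. Fix any $K$ and take $N=\lfloor(s/K)^2\rfloor$. With probability bounded away from zero, some off-diagonal entry of $X_N$ exceeds $K$ in modulus. Given the off-diagonal entries, the two corresponding diagonal entries tend to zero in probability, so that $\lambda_1\ge K-\|A_N\|-o(1)$. Hence even $\lambda_1-\rho_1\to0$ in probability is false. If the second condition in (\ref{tailiid}) fails, the same reasoning applies to $\|M_N\|$.
\end{remark}

The next theorem covers the eigenvalues near the edge, in particular those excluded by (\ref{gap}). Put
\begin{equation}\label{scales}
\kappa(E)=|E-2|+N^{-2/3},\qquad\ell(E)=N^{-1/2}\kappa(E)^{1/4},\qquad T(E)=N\ell(E).
\end{equation}
The quantity $\ell(E)$ is the scale on which an extreme eigenvalue near $E$ fluctuates. Let $\lambda_1^G\ge\lambda_2^G\ge\dots$ be the eigenvalues of $X_N^G+A_N$, where $X_N^G=W_N^G/\sqrt N$ belongs to the GOE (GUE).

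\begin{theorem}\label{thm:edge}
Assume (\ref{tail1}) and (\ref{tail2}), and fix $r,m,L$ and $0<c\le2/3$. There is $\delta>0$ such that, with $\ell_l'=N^{-\delta}\ell(E_l)$,
\begin{align*}
\P\big(\lambda^G_{n_l}\le E_l-\ell_l',\ l\le m\big)-o(1)&\le\P\big(\lambda_{n_l}\le E_l,\ l\le m\big)\\
&\le\P\big(\lambda^G_{n_l}\le E_l+\ell_l',\ l\le m\big)+o(1).
\end{align*}
This holds uniformly in $A_N$ of rank at most $r$, in the indices $n_l$, and in $E_l\in[2-LN^{-2/3},\,2+N^{-c}]$.
\end{theorem}

\begin{remark}
Suppose that $N^{1/3}(1-\theta_a)\to w_a\in(-\infty,\infty]$ for all $a$. Bloemendal and Vir\'ag \cite[Theorem 1.2]{BV} proved that the variables $N^{2/3}(2-\lambda_n^G)$, $n=1,2,\dots$, converge jointly to the eigenvalues of the multivariate stochastic Airy operator with boundary parameters $w_a$. By Theorem \ref{thm:edge}, the same holds for $M_N$ with arbitrary $U$. For symmetric sub-Gaussian entries, see \cite{FP}, \cite{LZ}. The recent preprint \cite{K} studies operator limits at the edge of Wigner matrices, also by replacing truncated entries. We have not compared its hypotheses with ours, and it may overlap with this consequence of Theorem \ref{thm:edge}.
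\end{remark}

The ranges of Theorems \ref{thm:main} and \ref{thm:edge} overlap, and the lower edge is covered by passing to $-M_N$. We do not study joint laws that involve both edges or require both theorems at once.

The outliers are linked to the resolvent by the following extension of Proposition 1.1 in \cite{PRS}. The matrix $R(\rho_j)$ exists with probability tending to one.

\begin{proposition}\label{prop:red}
Under the assumptions of Theorem \ref{thm:main}, let $\Xi_j=\sqrt N\,U_j^*(R(\rho_j)-1/\vartheta_j)U_j$. Let $x_a$, $a\in\pi_j$, be the decreasingly ordered eigenvalues of $\vartheta_j^2\Xi_j+\sqrt N(\Theta_j-\vartheta_j)$. Then $s_j\big(c_j\sqrt N(\lambda_a-\rho_j)-x_a\big)\to0$ in probability.
\end{proposition}

The main difficulty is that the largest entries of $X_N$ tend to zero at no prescribed rate. The isotropic law of \cite{KY1} therefore does not hold with its usual precision and probability. We show that three weaker properties survive with overwhelming probability: the sesquilinear forms of $R$ are bounded, the quadratic forms of $\Im R$ have the right order, and $\|Rx\|_4$ is controlled by $\|x\|_4$. They suffice for a comparison with the Gaussian ensemble. The few rows on which $U$ is large are not replaced, and they produce the non-universal terms in (\ref{V}).

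Several devices are borrowed. The reduction to $U^*RU$ is from \cite{BGM}, \cite{PRS}. The separation of large and small coordinates of $U$ is from \cite{CDF1}, \cite{KY2}. Matching three moments with bounded entries is used in \cite{LY}, and the interpolation in Lemma \ref{lem:swap} is that of \cite{KY3}. Smoothed maxima and iterated comparison of tail probabilities appear in \cite{LLM}, \cite{EX}, \cite{BLZ}. Bounding $(\Theta^{-1}-U^*RU)^{-1}$ through its imaginary part follows \cite{BKYY}.

Section \ref{sec:res} contains the resolvent estimates. Section \ref{sec:comp} gives the comparison with the Gaussian ensemble and proves Theorem \ref{thm:edge}. Section \ref{sec:out} proves Proposition \ref{prop:red} and a central limit theorem for delocalized vectors. Theorems \ref{thm:main} and \ref{thm:tight} are proved in Section \ref{sec:main}. The Appendix states the standard results that we use.

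\section{\bf Estimates on the Resolvent Sesquilinear Form}\label{sec:res}

We drop the subscript $N$ and take $N$ large. The constants $C,c$ depend only on fixed parameters, and $a\asymp b$ means $cb\le a\le Cb$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-p})$ for every $p$, uniformly in the parameters that are not fixed.

Write $W=\sum_\alpha\xi_\alpha\Delta_\alpha$, where $\Delta_\alpha$ runs over the matrices
\[
e_ie_i^*,\qquad\beta^{-1/2}(e_ie_j^*+e_je_i^*)\quad(i<j),\qquad2^{-1/2}\,\ii\,(e_ie_j^*-e_je_i^*)\quad(i<j,\ \beta=2).
\]
In this section and the next, $i$ and $j$ denote the indices of a given $\alpha$, with $j=i$ on the diagonal. We write $\partial_\alpha$ for the derivative in the direction $\Delta_\alpha$. Put $k_\alpha=4$ if $i<j$, $k_\alpha=2$ if $i=j$, and $n_\alpha=N^{-k_\alpha/2}$.

The coordinates $\xi_\alpha$ are real, independent, and centered. They have variance one for $i<j$, and
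\begin{equation}\label{adm}
\P(|\xi_\alpha|>s)\le Cs^{-k_\alpha}.
\end{equation}
We call any matrix with these properties \emph{admissible}. It is \emph{light} if, in addition, its off-diagonal coordinates are uniformly sub-Gaussian and its diagonal coordinates are $N(0,2/\beta)$.

To an admissible $W$ we associate a light matrix $W^\flat$ with the same off-diagonal third moments. Namely, for $i<j$, let $\xi^\flat_\alpha$ be the centered variable supported on the roots of $x^2-(\E\xi_\alpha^3)x-1$.

By (\ref{tail2}) we can fix $\varepsilon=\varepsilon_N\to0$ such that $\varepsilon\ge1/\log N$ and $\P(\max_\alpha|\xi_\alpha|>\varepsilon\sqrt N)\to0$. For every admissible matrix we set
\[
\hX=N^{-1/2}\sum_\alpha\xi_\alpha\mathbf 1_{|\xi_\alpha|\le\varepsilon\sqrt N}\,\Delta_\alpha.
\]
Then $\P(\hX=X)\to1$ for our matrix, and $\hX=X$ w.o.p.\ for light matrices.

Given admissible $W^0$ and $W^1$, let $W^t$, $0\le t\le1$, have independent coordinates with laws $(1-t)\operatorname{Law}(\xi^0_\alpha)+t\operatorname{Law}(\xi^1_\alpha)$. It is admissible, and it is light if $W^0$ and $W^1$ are. Let $\hX^{t,\alpha}$ be $\hX^t$ with the coordinate $\alpha$ set to zero. For a $C^4$ function $F$ on Hermitian matrices, put
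\[
[F]_\alpha(H)=\max_{1\le k<k_\alpha}|\partial_\alpha^kF(H)|+\sup_{0<|s|\le\varepsilon}|s|^{-k_\alpha}\Big|F(H+s\Delta_\alpha)-\sum_{k<k_\alpha}\frac{s^k}{k!}\partial_\alpha^kF(H)\Big|.
\]

\begin{lemma}\label{lem:swap}
With $m_\alpha=\E(\xi_\alpha^1)^3-\E(\xi_\alpha^0)^3$, we have
\[
\frac d{dt}\E F(\hX^t)=\frac1{6N^{3/2}}\sum_{\alpha:\,i<j}m_\alpha\E\,\partial_\alpha^3F(\hX^{t,\alpha})+O\Big((\log N)^3\sum_\alpha n_\alpha\E[F]_\alpha(\hX^{t,\alpha})\Big).
\]
\end{lemma}

\begin{proof}
Let $h^0_\alpha,h^1_\alpha$ be the coordinates of $\hX^0,\hX^1$, taken independent of $\hX^t$. The expectation is affine in the law of each coordinate, so its derivative is
\[
\sum_\alpha\E\big(F(\hX^{t,\alpha}+h^1_\alpha\Delta_\alpha)-F(\hX^{t,\alpha}+h^0_\alpha\Delta_\alpha)\big).
\]
By (\ref{adm}), both ensembles satisfy $\E|h_\alpha|^{k_\alpha}\le Cn_\alpha\log N$ and
\[
|\E h_\alpha^k-N^{-k/2}\E\xi_\alpha^k|\le Cn_\alpha\varepsilon^{k-k_\alpha},\qquad1\le k<k_\alpha.
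\]
It remains to expand both terms to order $k_\alpha-1$.
\end{proof}

Fix $L\geq3$ and $0<\delta\le1/10$, and define
\[
\cD_\delta=\{z=E+\ii\eta:\ 2-LN^{-2/3}\le E\le L,\ N^\delta\ell(E)\le\eta\le L\},\qquad\Psi(z)^2=\frac{|\Im g(z)|}{N\eta}.
\]
Since $N^{-2/3}\le\ell(E)\le\kappa(E)$, the formula for $g$ gives, on $\cD_\delta$,
\begin{equation}\label{img}
|\Im g|\asymp\frac{\eta}{\sqrt{\kappa(E)+\eta}},\qquad\Psi\le\frac C{T(E)}\le CN^{-1/3},\qquad N\eta|\Im g|\ge cN^{3\delta/2}.
\end{equation}
In particular, $1/(N\eta)\le\Psi\le CN^{-3\delta/4}|\Im g|$.

Fix $0<\tau\le1/4$ and put $K=(20/\tau)^{1/4}$. Let $z\in\cD_\delta$. Let $\cS\subset\C^N$ be a deterministic set of at most $2N$ vectors of norm at most one that contains $e_1,\dots,e_N$. For a Hermitian matrix $H$, write
\[
R=(z-H)^{-1},\qquad Q=\frac{R-R^*}{2\ii\Im g}=\frac{R^*R}{N\Psi^2},\qquad\nu_x=\|x\|_4+N^{-1/20}.
\]
Let $(Z_b(H))_b$ be the list of the real and imaginary parts of
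\[
\langle x,(R-g)y\rangle,\qquad\langle x,(Q-1)y\rangle,\qquad\frac{\|Rx\|_4^4}{K^4\nu_x^4},\qquad\frac{\|R^*x\|_4^4}{K^4\nu_x^4}\qquad(x,y\in\cS).
\]
It has at most $N^3$ members. Put $\cG(u)=\{H:\max_b|Z_b(H)|\le u\}$.

\begin{proposition}\label{prop:local}
For every admissible matrix, $\hX\in\cG(\tau)$ w.o.p. Moreover, for every $\epsilon>0$, uniformly in $z\in\cD_\delta$ and in deterministic $x,y$ of norm at most one,
\begin{equation}\label{L2}
\E\big|\langle x,((z-\hX)^{-1}-g(z))y\rangle\big|^2\le N^\epsilon\Psi(z)^2.
\end{equation}
\end{proposition}

We begin with deterministic estimates. Put
\[
\psi_i(x)=|(Rx)_i|+|(R^*x)_i|,\qquad\psi_\alpha(x)=\psi_i(x)+\psi_j(x).
\]
For $H\in\cG(1)$ and $x,y\in\cS$, we have
\begin{equation}\label{psi}
|\langle x,Ry\rangle|\le3,\quad|\langle x,Qy\rangle|\le3,\quad\sum_i\psi_i(x)^2\le CN\Psi^2,\quad\sum_i\psi_i(x)^4\le C\nu_x^4.
\end{equation}
Let $d_{b\alpha}$ be the sum of $\psi_\alpha(x)/\nu_x$ over the one or two vectors $x$ that define $Z_b$. By (\ref{psi}) and the Cauchy--Schwarz inequality,
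\begin{equation}\label{dsum}
d_{b\alpha}\le C,\qquad\sum_\alpha n_\alpha d_{b\alpha}\le CN^{1/20}\Psi\le N^{-1/4}.
\end{equation}

\begin{lemma}\label{lem:stab}
Let $H\in\cG(1)$, $|s|\le2\varepsilon$, $1\le k\le4$, and $x,y\in\cS$. With the left sides evaluated at $H+s\Delta_\alpha$ and the right sides at $H$,
\[
|\partial_\alpha^k\langle x,Ry\rangle|\le C\psi_\alpha(x)\psi_\alpha(y),\qquad|\partial_\alpha^kZ_b|\le Cd_{b\alpha}.
\]
Moreover, on passing from $H$ to $H+s\Delta_\alpha$, each $Z_b$ changes by at most $C|s|$, and $\psi_i(x)$, $\psi_j(x)$ change by at most $C|s|\psi_\alpha(x)$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_\alpha$. The $\{i,j\}$ block of $R$ is bounded. Hence the resolvent of $H+s\Delta$ is the convergent series $R_s=\sum_{n\ge0}s^nR(\Delta R)^n$. For $n\ge1$, (\ref{psi}) gives
\[
|\langle x,R(\Delta R)^ny\rangle|\le C^n\psi_\alpha(x)\psi_\alpha(y),\qquad\|R(\Delta R)^nx\|_4\le C^n\psi_\alpha(x).
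\]
The second bound uses $\|Re_i\|_4+\|Re_j\|_4\le C$. The same bounds hold for $R^*$. They prove the claims on $\langle x,Ry\rangle$ and on $\psi_i,\psi_j$. With H\"older's inequality and $\psi_\alpha(x)\le C\nu_x$, they also bound the derivatives of $\|R_sx\|_4^4$ and $\|R_s^*x\|_4^4$ by $C\nu_x^3\psi_\alpha(x)$.

For the quantities containing $Q$, we use
\[
R(\Delta R)^n-R^*(\Delta R^*)^n=2\ii\Im g\sum_{n'=0}^n(R^*\Delta)^{n'}Q(\Delta R)^{n-n'}.
\]
For $n\ge1$, every product on the right begins with $R^*\Delta$ or ends with $\Delta R$. Its matrix element between $x$ and $y$ is therefore at most $C^n(\psi_\alpha(x)+\psi_\alpha(y))$. This completes the bound on $\partial^k_\alpha Z_b$. The bound on the change of $Z_b$ follows from (\ref{dsum}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Interpolate between $W^0=W^\flat$ and $W^1=W$, so that $m_\alpha=0$. Taylor's formula gives
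\begin{equation}\label{crude}
[F]_\alpha(\hX^{t,\alpha})\le2\max_{1\le k\le4}\sup_{|s|\le2\varepsilon}|\partial_\alpha^kF(\hX^t+s\Delta_\alpha)|.
\end{equation}
Let $p=2\lceil\log N\rceil$ and $\Phi=(\sum_bZ_b^p)^{1/p}$. Then $\max|Z_b|\le\Phi\le5\max|Z_b|$.

For the light matrix $\hX^0$, the isotropic law (\ref{iso}) shows that w.o.p.\ the quantities of the first two kinds are $o(1)$. It also gives $\|Rx\|_4\le\|x\|_4+N^{1/4+\epsilon}\Psi\le\nu_x$, and the same for $R^*$. Hence $\Phi(\hX^0)\le5K^{-4}=\tau/4$ w.o.p.

Fix $\tau/2\le u<u'\le\tau$. Let $F=\chi(\Phi)$, where $\chi:\R\to[0,1]$ is smooth, vanishes up to $(u+u')/2$, and equals one from $u'$ on. Put $H=\hX^t$, and suppose that the right side of (\ref{crude}) is not zero. Then $\Phi(H+s\Delta_\alpha)\in[(u+u')/2,u']$ for some $|s|\le2\varepsilon$. Lemma \ref{lem:stab}, applied at that matrix, shows that $u<\Phi(H)\le1$.

We now apply Lemma \ref{lem:stab} at $H$. At every point $H+s\Delta_\alpha$ with $|s|\le2\varepsilon$, and for $1\le k\le4$,
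\[
\frac{|\partial_\alpha^k(\Phi^p)|}{\Phi^p}\le Cp^4\sum_bw_bd_{b\alpha},\qquad w_b=\Big(\frac{|Z_b(H)|+C\varepsilon}{\Phi(H)-C\varepsilon}\Big)^{p-4}.
\]
The weights $w_b$ do not depend on $\alpha$. By the inequalities of H\"older and Minkowski,
\[
\sum_bw_b\le N^{12/p}\Big(\frac{\Phi(H)+5C\varepsilon}{\Phi(H)-C\varepsilon}\Big)^{p-4}\le Ce^{C'\varepsilon p}=N^{o(1)}.
\]
As a function of $\log\Phi^p$, $F$ has bounded derivatives. So $\partial_\alpha^kF$ is a polynomial in the ratios $\partial_\alpha^{k'}(\Phi^p)/\Phi^p$, $1\le k'\le k$, with bounded coefficients and no constant term. Thus (\ref{crude}) is at most $N^{o(1)}\mathbf 1_{u<\Phi(H)\le1}\sum_bw_bd_{b\alpha}$.

Put $q(u)=\sup_t\P(\Phi(\hX^t)>u)$. Lemma \ref{lem:swap} and (\ref{dsum}) give
\[
q(u')\le\P(\Phi(\hX^0)>\tau/2)+N^{-1/5}q(u).
\]
Iterating over a partition of $[\tau/2,\tau]$ into any fixed number of intervals proves the first assertion.

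For (\ref{L2}), take $x,y\in\cS$ and $F=|\langle x,(R-g)y\rangle|^2$. If $\hX^t\in\cG(1)$, then (\ref{crude}) is at most $C\psi_\alpha(x)\psi_\alpha(y)$, and $\sum_\alpha n_\alpha\psi_\alpha(x)\psi_\alpha(y)\le C\Psi^2$. This event holds w.o.p., and (\ref{crude}) is always at most $N^C$. Lemma \ref{lem:swap} and (\ref{iso}) now give (\ref{L2}).
\end{proof}

\section{\bf Proof of Theorem \ref{thm:edge}}\label{sec:comp}

We prove one comparison estimate that serves both for Theorem \ref{thm:edge} and for Theorem \ref{thm:main}. In this section $U$ is any deterministic $N\times r$ matrix with columns $u_a$ of norm at most one. The norm of its $i$th row is denoted by $|U|_i$. Let $E_1,\dots,E_m\in[2-LN^{-2/3},L]$, and put
\[
T_l=T(E_l),\qquad\eta_l=N^\delta\ell(E_l),\qquad\ell_l'=N^{-\delta}\ell(E_l),\qquad z_l=E_l+\ii\eta_l.
\]
Let $T=\max_lT_l$ and $\nu=\max_a\nu_{u_a}$. We consider a vector $Y=(Y_1,\dots,Y_m)$ of functions of $H$, a shift $\fs\in\R^m$, and an error parameter $\fe$, of one of two kinds.

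\smallskip
{\bf (a)} Here $U^*U=1$ and $A=U\Theta U^*$ with an arbitrary Hermitian $\Theta$. The function $f$ is fixed, smooth, and nondecreasing, with $f'$ supported in $[-1,1]$. We set
\[
Y_l(H)=\Tr f_l(H+A),\qquad f_l(x)=f\Big(\frac{x-E_l}{\ell_l'}\Big),\qquad\fs_l=0,\qquad\fe=\frac T{\sqrt N}.
\]

{\bf (b)} Here $B_l$ are $r\times r$ matrices of bounded norm. We set $\fe=\nu$ and
\begin{gather*}
Y_l(H)=T_l\Re\Tr\big(B_lU^*((z_l-H)^{-1}-g(z_l))U\big),\\
\fs_l=T_lN^{-3/2}\Re\big(g(z_l)^4\Tr B_lU^*M_3U\big).
\end{gather*}
In both cases $N^{-1/6}\le\fe\le C$ and $\nu T/\sqrt N\le C\fe$.

\begin{proposition}\label{prop:comp}
There is an absolute constant $C_*$ with the following property. Let $W$ be admissible, and let $\varphi\in C^4(\R^m)$ be bounded together with its derivatives. Then, for large $N$ and uniformly in $U,\Theta,B_l,E_l$,
\[
\big|\E\varphi(Y(\hX)-\fs)-\E\varphi(Y(\hX^G))\big|\le N^{C_*\delta}\fe.
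\]
\end{proposition}

\begin{proof}
We write $a\lesssim b$ if $|a|\le N^{C\delta}b$ for large $N$, with an absolute constant $C$. Take $\tau=1/(8r)$ and $\cS=\{e_1,\dots,e_N,u_1,\dots,u_r\}$. Now $\cG(u)$ denotes the intersection of the sets associated with $z_1,\dots,z_m$. All quantities below are bounded by a power of $N$, so we may ignore the complement of an event that holds w.o.p. When $l$ is given, $R$, $Q$, $g$, and $\psi$ are evaluated at $z_l$.

\smallskip
\emph{Step 1: weights.} Define
\begin{gather*}
y_{li}^2=T_l^{-1}+T_l\sum_a\psi_i(u_a)^2,\qquad y_i=\max_ly_{li},\\
\omega_\alpha=(1+y_i)(1+y_j),\qquad\sigma_\alpha=\min(1,y_i+y_j).
\end{gather*}
On $\cG(1)$, (\ref{img}) and (\ref{psi}) give
\[
y_i\le CN^{1/4},\qquad\frac1N\sum_iy_i^2\le CN^{-1/3},\qquad\frac1N\sum_iy_i^4\le C\Big(N^{-2/3}+\frac{T^2\nu^4}N\Big)\le C\fe^2.
\]
Since $(1+y)^4\min(1,y)\le16(y+y^4)$, it follows that
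\begin{equation}\label{wsum}
\sum_\alpha n_\alpha\omega_\alpha^{k_\alpha}\sigma_\alpha\le\frac CN\sum_i(y_i+y_i^4)\cdot\Big(1+\frac1N\sum_jy_j^4\Big)\le C\fe.
\end{equation}
By Lemma \ref{lem:stab}, passing from $H\in\cG(1)$ to $H+s\Delta_\alpha$ with $|s|\le\varepsilon$ changes $y_i$ and $y_j$ by at most $C|s|(y_i+y_j)$. Therefore
\begin{equation}\label{wstab}
\omega_\alpha,\ \sigma_\alpha\ \text{grow by at most a constant factor if }|s|(y_i+y_j)\le1.
\end{equation}

\emph{Step 2: derivatives.} We claim that on $\cG(2\tau)$,
\begin{equation}\label{der}
\partial_\alpha^kY_l\lesssim\omega_\alpha^k\sigma_\alpha,\qquad1\le k\le4.
\end{equation}
In case (b), $\partial_\alpha^kY_l=k!\,T_l\Re\Tr(B_lU^*R(\Delta_\alpha R)^kU)$. Hence
\begin{equation}\label{derb}
\partial_\alpha Y_l\lesssim y_{li}y_{lj},\qquad\partial_\alpha^kY_l\lesssim y_i^2+y_j^2\quad(2\le k\le4),
\end{equation}
and (\ref{der}) follows.

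In case (a), put $\cR(\zeta)=(\zeta-H-A)^{-1}$. Our bounds will not depend on $\Theta$, so by continuity we may take it invertible. Then
\[
\cR(z_l)=R+RU(\Theta^{-1}-U^*RU)^{-1}U^*R.
\]
By (\ref{img}), $c/T_l\le|\Im g|\le CN^\delta/T_l$. By the choice of $\tau$, the imaginary part of $\Theta^{-1}-U^*RU$ is $|\Im g|\,U^*QU\ge|\Im g|/2$. So its inverse has norm at most $CT_l$. Since $\eta_l\|Rx\|^2=|\Im g|\langle x,Qx\rangle$, we obtain, for all $x$ and all indices $n,n'$,
\begin{equation}\label{wood}
\eta_l\|\cR(z_l)x\|^2\lesssim\frac{\langle x,Qx\rangle}{T_l}+T_l\|U^*Rx\|^2,\qquad(\cR(z_l)-R)_{nn'}\lesssim y_{ln}y_{ln'}.
\end{equation}
In particular, $\eta_l\|\cR(z_l)^*e_n\|^2=\eta_l\|\cR(z_l)e_n\|^2\lesssim y_{ln}^2$.

Let $\mu$ be the measure in (\ref{HS}) that represents $f'$, and put $\zeta=E_l+\ell_l'w$ for $w$ in its support. Then $f_l'(H+A)=\int\cR(\zeta)\,d\mu(w)$, and so
\begin{equation}\label{dera}
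\partial_\alpha^kY_l=(k-1)!\int\Tr(\Delta_\alpha\cR(\zeta))^k\,d\mu(w).
\end{equation}
We use the identity
\[
\cR(\zeta)-\cR(z_l)=(z_l-\zeta)\,\cR(z_l)\big[1+(z_l-\zeta)\cR(\zeta)\big]\cR(z_l),
\]
in which $|z_l-\zeta|\le C\eta_l$ and $\|\cR(\zeta)\|\le(\ell_l'|\Im w|)^{-1}$. With (\ref{wood}), it gives
\begin{equation}\label{diff}
(\cR(\zeta)-R)_{nn'}\lesssim|\Im w|^{-1}y_{ln}y_{ln'}.
\end{equation}
As $\mu$ has total mass zero, we may subtract $\Tr(\Delta_\alpha R)^k$ from the integrand in (\ref{dera}). What remains is a bounded number of products of $k$ entries of $R$ and $\cR(\zeta)-R$, with at least one entry of the second kind. Of the $2k$ indices in each product, $k$ equal $i$ and the other $k$ equal $j$. Now (\ref{der}) follows from (\ref{diff}) and $\int|\Im w|^{-4}d|\mu|<\infty$.

\smallskip
\emph{Step 3: removal of the heavy tails.} Let $F=\varphi(Y-v)$ with any $v\in\R^m$. By the chain rule, $F$ also satisfies (\ref{der}). Let $H\in\cG(3\tau/2)$ and $|s|\le\varepsilon$. The segment from $H$ to $H+s\Delta_\alpha$ lies in $\cG(2\tau)$.

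If $|s|\omega_\alpha\le1$, then (\ref{der}) and (\ref{wstab}) show that the Taylor remainder in the definition of $[F]_\alpha(H)$ is $\lesssim(|s|\omega_\alpha)^{k_\alpha}\sigma_\alpha$. If $|s|\omega_\alpha>1$, then $\omega_\alpha>4$ and so $\sigma_\alpha=1$. In that case we estimate $F$ and its Taylor polynomial separately. As $F$ is bounded, the same bound results. Thus
\[
[F]_\alpha(H)\lesssim\omega_\alpha^{k_\alpha}\sigma_\alpha\qquad\text{on }\cG(3\tau/2).
\]

Consider any admissible interpolation. Choose a constant $C_1$ with $\P(|\xi_\alpha^t|\le C_1)\ge1/2$. By independence,
\[
\E[F]_\alpha(\hX^{t,\alpha})\le2\,\E\big([F]_\alpha(\hX^{t,\alpha})\mathbf 1_{|\xi_\alpha^t|\le C_1}\big).
\]
If $|\xi_\alpha^t|\le C_1$ and $\hX^t\in\cG(\tau)$, then $\hX^{t,\alpha}\in\cG(3\tau/2)$. By (\ref{wstab}), the weights at $\hX^{t,\alpha}$ are then at most a constant times those at $\hX^t$. Proposition \ref{prop:local} and (\ref{wsum}) yield
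\begin{equation}\label{fourth}
\sum_\alpha n_\alpha\E[F]_\alpha(\hX^{t,\alpha})\lesssim\fe.
\end{equation}
By Lemma \ref{lem:swap}, we may therefore replace $W$ by $W^\flat$.

\smallskip
\emph{Step 4: the third moments.} Interpolate between $W^0=W^G$ and $W^1=W^\flat$, and take $F=F_t=\varphi(Y-t\fs)$. Only off-diagonal $\alpha$ occur in this step, and $\sum_\alpha m_\alpha\Delta_\alpha^3=M_3$.

All coordinates of $\hX^t$ are at most $N^{\delta-1/2}$ w.o.p. By (\ref{wsum})--(\ref{der}), replacing $\partial_\alpha^3F(\hX^{t,\alpha})$ by $\partial_\alpha^3F(\hX^t)$ in Lemma \ref{lem:swap} causes an error $\lesssim\fe$. In view of (\ref{fourth}) and the explicit dependence of $F_t$ on $t$, it remains to show that w.o.p., at $H=\hX^t$,
\begin{equation}\label{third}
\frac1{6N^{3/2}}\sum_\alpha m_\alpha\partial_\alpha^3F-\sum_l\fs_l\,\partial_l\varphi\lesssim\fe.
\end{equation}

Since $W^t$ is light, (\ref{iso}) gives w.o.p.
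\begin{equation}\label{strong}
y_{ln}\lesssim T_l^{-1/2}+T_l^{1/2}|U|_n,\qquad(R-g)_{nn'}\lesssim T_l^{-1}\le y_{ln}y_{ln'}.
\end{equation}
Put $\Upsilon_\alpha=y_i^2+y_j^2+y_i^2y_j^2$. Define
\[
\mathcal L_l(P)=g^2\Tr Pf_l'(H+A)\ \text{ in case (a)},\qquad\mathcal L_l(P)=T_l\Re\big(g^2\Tr B_lU^*RPRU\big)\ \text{ in case (b)}.
\]
We claim that
\begin{equation}\label{fine}
\partial_\alpha Y_l\lesssim y_{li}y_{lj},\qquad\partial_\alpha^2Y_l\lesssim\Upsilon_\alpha,\qquad\partial_\alpha^3Y_l-6\mathcal L_l(\Delta_\alpha^3)\lesssim y_{li}y_{lj}\Upsilon_\alpha.
\end{equation}
In case (b), the first two bounds are (\ref{derb}). For the third, replace the two inner resolvents in $R(\Delta_\alpha R)^3$ by $g$. The error is $\lesssim(y_i^2+y_j^2)/T_l$.

In case (a), write $\cR(\zeta)=g+\cE$ and $\Delta=\Delta_\alpha$. By (\ref{strong}), $\cE$ obeys the bound (\ref{diff}). The terms of (\ref{dera}) without $\cE$ integrate to zero, and this gives the first two bounds. For $k=3$ the remaining terms are
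\[
3g^2\Tr\Delta^3\cE+3g\Tr\Delta^2\cE\Delta\cE+\Tr(\Delta\cE)^3.
\]
The first of them contributes $6\mathcal L_l(\Delta^3)$. Since $\Delta^2=\beta^{-1}(e_ie_i^*+e_je_j^*)$, the other two contribute $\lesssim y_{li}y_{lj}(y_i^2+y_j^2)$ and $\lesssim y_{li}^3y_{lj}^3$. This proves (\ref{fine}).

By the chain rule,
\[
\partial_\alpha^3F-6\sum_l\mathcal L_l(\Delta_\alpha^3)\,\partial_l\varphi\lesssim\sum_ly_{li}y_{lj}\Upsilon_\alpha.
\]
From (\ref{strong}), $\sum_i|U|_i^2\le r$, and $|U|_i\le C\nu$, we get
\[
\sum_jy_{lj}\lesssim\frac N{\sqrt{T_l}},\qquad\sum_iy_{li}y_i^2\lesssim\frac{N^{2/3}}{\sqrt{T_l}}+\nu T\sqrt{T_l},\qquad\sum_iy_i^3\lesssim\sqrt N+\nu T^{3/2}.
\]
Consequently $N^{-3/2}\sum_\alpha y_{li}y_{lj}\Upsilon_\alpha\lesssim N^{-1/6}+\nu T/\sqrt N\lesssim\fe$. So (\ref{third}) follows once we show that $N^{-3/2}\mathcal L_l(M_3)-\fs_l\lesssim\fe$.

Let $M_3=\sum_n\mu_nx_nx_n^*$ be a spectral decomposition. The vectors $x_n$ are deterministic, so (\ref{iso}) applies to them. Since the entries of $M_3$ are bounded, $\max|\mu_n|\le CN$ and $\sum|\mu_n|\le CN^{3/2}$.

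In case (a), $0\le f_l'(x)\lesssim\eta_l/|z_l-x|^2$. Hence (\ref{wood}) and (\ref{iso}) give
\[
N^{-3/2}\mathcal L_l(M_3)\lesssim N^{-3/2}\sum_n|\mu_n|\big(T_l^{-1}+T_l\|U^*x_n\|^2\big)\lesssim T_l^{-1}+T_l/\sqrt N\lesssim\fe.
\]
In case (b), write $R=g+(R-g)$ in both factors of $U^*RM_3RU$. The term without $R-g$ produces $\fs_l$. The terms with one factor $R-g$ are $\lesssim N/T_l$, by (\ref{iso}) for the vectors $u_a$ and $M_3u_{a'}$. The term with two such factors is $\lesssim\sum|\mu_n|/T_l^2$. After multiplication by $T_lN^{-3/2}$, these errors are $\lesssim N^{-1/3}$. This proves (\ref{third}) and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Use case (a), where $\fe\le2N^{-c/4}$, and choose $\delta$ with $C_*\delta<c/4$. Let $\varphi(y)=\prod_l\chi(y_l-n_l)$, where $\chi:\R\to[0,1]$ is smooth, equals one on $(-\infty,-1]$, and vanishes on $[0,\infty)$. The proof of Proposition \ref{prop:comp} used only bounds on $\varphi$ and its derivatives, so it is uniform in the $n_l$.

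If $f$ increases from $0$ to $1$ on $[0,1]$, then
\[
\mathbf 1(\lambda_{n_l}\le E_l)\le\chi(Y_l-n_l)\le\mathbf 1(\lambda_{n_l}\le E_l+\ell_l').
\]
Since $\P(\hX=X)\to1$ and $\P(\hX^G=X^G)\to1$, this gives the upper bound. A function $f$ that increases from $0$ to $1$ on $[-1,0]$ gives the lower bound.
\end{proof}

\section{\bf Outliers and the Resolvent}\label{sec:out}

From now on we assume (\ref{tail1}), (\ref{tail2}), and (\ref{gap}), and $j,l$ label the groups. By passing to subsequences, we may suppose that the groups do not depend on $N$. Put
\[
g_j=1/\vartheta_j,\qquad d_j=\vartheta_j-1,\qquad\kappa_j=\rho_j-2,\qquad t_j=s_j\sqrt N.
\]
Then
\begin{equation}\label{par}
\kappa_j\asymp d_j^2,\quad t_j\asymp\sqrt{Nd_j}\asymp T(\rho_j),\quad\ell(\rho_j)\asymp\frac{d_j}{t_j},\quad t_jd_j\ge N^{3\gamma/2},\quad t_j\ge N^{1/3}.
\end{equation}
We write $\xi=O_*(a)$ if $N^{-\epsilon}\xi/a\to0$ in probability for every $\epsilon>0$. A term tending to zero in probability is denoted by $o_P(1)$.

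The variables $N^{2/3}(\lambda_1(X^G)-2)$ are tight. So, by Theorem \ref{thm:edge} with $A_N=0$, the event
\[
\Omega=\{X=\hX,\ \lambda_1(X)\le2+N^{-2/3}\log N\}
\]
has probability tending to one.

\begin{lemma}\label{lem:unif}
Let $x,y$ be deterministic vectors of bounded norm, and put $e(z)=\langle x,(R(z)-g(z))y\rangle$. For every $\epsilon>0$, uniformly in $x,y$,
\[
\E\Big(\mathbf 1_\Omega\sup_{|z-\rho_j|\le\kappa_j/4}\big(|e(z)|+\kappa_j|e'(z)|\big)\Big)\le N^\epsilon/t_j.
\]
\end{lemma}

\begin{proof}
By Cauchy's formula, it suffices to bound $\E\mathbf 1_\Omega|e(z)|$ on the circle $|z-\rho_j|=\kappa_j/2$. Take $\delta<\min(\epsilon/2,\gamma)$, and take the constant $L$ in $\cD_\delta$ large enough. If $z$ or $\bar z$ belongs to $\cD_\delta$, use (\ref{L2}) and (\ref{img}).

Otherwise, let $z'=\Re z+\ii N^\delta\ell(\Re z)\in\cD_\delta$. By (\ref{par}), $|z-z'|\le2\Im z'=o(\kappa_j)$. On $\Omega$, the distance from $z$ to the spectrum is at least $\kappa_j/4$. Therefore $|z'-\lambda|\le2|z-\lambda|$ for each eigenvalue $\lambda$ of $X$, and
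\[
|\langle x,(R(z)-R(z'))y\rangle|\le4\Im z'\,\|R(z')x\|\,\|R(z')y\|.
\]
By Proposition \ref{prop:local}, the right side is at most $C|\Im g(z')|\le CN^\delta/t_j$, apart from an event whose contribution is negligible. In the same way, $|g(z)-g(z')|\le C|\Im g(z')|$. Now apply (\ref{L2}) at $z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Fix $j$ and put $h=N^{\gamma/2}/t_j$, so that $h\le N^{-\gamma}d_j$. Within a group, $\theta_a-\theta_{a+1}\le N^{-\gamma}(\theta_a-1)$. Hence $t(\theta_a)\ge t_j/2$ and $|\theta_a-\vartheta_j|\le2rh$ for $a\in\pi_j$.

The other eigenvalues of $\Theta$ are at distance at least $h/2$ from those of $\Theta_j$. For the next smaller one, this follows from the definition of the groups or from (\ref{gap}). For the next larger one, $\theta_b$, either $\theta_b-\vartheta_j\ge d_j\ge h$, or $t(\theta_b)\le2t_j$ and the definition of the groups applies.

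Let $\vartheta$ range over the window $|\vartheta-\vartheta_j|\le3rh$, and put
\[
\cE(\vartheta)=U^*\big(R(\rho(\vartheta))-1/\vartheta\big)U.
\]
In the window, $|\rho(\vartheta)-\rho_j|\le CN^{-\gamma}\kappa_j$. Lemma \ref{lem:unif} gives, uniformly in $\vartheta$,
\[
\cE(\vartheta)=O_*(1/t_j),\qquad\cE(\vartheta)-\cE(\vartheta_j)=O_*(N^{-\gamma}/t_j).
\]
On $\Omega$, the matrix $R=R(\rho(\vartheta))$ is positive, and
\[
\rho(\vartheta)-M=R^{-1/2}\big(1-R^{1/2}U\Theta U^*R^{1/2}\big)R^{-1/2}.
\]
The nonzero eigenvalues of $R^{1/2}U\Theta U^*R^{1/2}$ are those of $(U^*RU)^{1/2}\Theta(U^*RU)^{1/2}$. By Sylvester's law of inertia, $\lambda_a>\rho(\vartheta)$ if and only if the $a$th largest eigenvalue of
\[
(1+\vartheta\cE)^{1/2}\,\Theta\,(1+\vartheta\cE)^{1/2}=\Theta+\tfrac\vartheta2(\cE\Theta+\Theta\cE)+O_*(t_j^{-2})
\]
exceeds $\vartheta$.

Let $\mu_a$, $a\in\pi_j$, be the ordered eigenvalues of $\Theta_j+\vartheta_j^2\Xi_j/\sqrt N$. Thus $\mu_a=\vartheta_j+x_a/\sqrt N$. Apply Weyl's inequality and (\ref{block}) to the block $\pi_j$ and its complement. We find that, for $a\in\pi_j$, the $a$th eigenvalue of the matrix above is $\mu_a+O_*(N^{-\gamma/2}/t_j)$, uniformly in the window. Hence, with probability tending to one,
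\[
\rho(\mu_a-N^{-\gamma/4}/t_j)<\lambda_a\le\rho(\mu_a+N^{-\gamma/4}/t_j).
\]
In the window, $\rho(\vartheta)-\rho_j=(\vartheta-\vartheta_j)/c_j+O(h^2)$, and $t_jc_jh^2\le CN^{-\gamma/2}$ by (\ref{par}). Multiplying by $t_jc_j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $\tU_j$ be deterministic $N\times|\pi_j|$ matrices of bounded norm, real if $\beta=1$. Suppose that their columns have $\ell^4$ norm $O(N^{-c})$ for some $c>0$. Then
\[
\Big(t_j\vartheta_j^2\,\tU_j^*(R(\rho_j)-g_j)\tU_j\Big)_j\approx\Big(s_j\big(G_j+g_j^2N^{-1}\tU_j^*M_3\tU_j\big)\Big)_j,
\]
where the $G_j$ are centered, jointly Gaussian, real symmetric (Hermitian) matrices with
\begin{equation}\label{covG}
\V\sum_j\Tr B_jG_j=\frac2\beta\sum_{j,l}\frac{\Tr P_jP_l}{1-g_jg_l},\qquad P_j=\tU_jB_j\tU_j^*.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the denominator in a geometric series shows that (\ref{covG}) is nonnegative. Since $1-g_jg_l\asymp d_j+d_l$, the coefficients $s_js_l/(1-g_jg_l)$ are bounded. So the right side in the lemma is tight, and it suffices to compare characteristic functions.

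Take $\delta<\gamma$ small, and let $z_j=\rho_j+\ii N^\delta\ell(\rho_j)$. By Lemma \ref{lem:unif} and (\ref{par}), replacing $R(\rho_j)-g_j$ by $R(z_j)-g(z_j)$ changes the left side by $O_*(N^{\delta-3\gamma/2})$. Also, $g(z_j)=g_j+o(d_j)$. Fix real symmetric (Hermitian) matrices $B_j$, and put
\[
Y=\sum_jt_j\Re\Tr P_j\big(R(z_j)-g(z_j)\big)=\frac12\sum_j\sum_{z\in\{z_j,\bar z_j\}}t_j\Tr P_j\big(R(z)-g(z)\big).
\]
For small $\delta$, case (b) of Proposition \ref{prop:comp} produces the term with $M_3$. It reduces the lemma to the following statement for $X=X^G$:
\begin{equation}\label{cf}
\E e^{\ii uY}=e^{-u^2v/2}+o(1),\qquad v=\frac2\beta\sum_{j,l}\frac{s_js_lg_j^2g_l^2}{1-g_jg_l}\Tr P_jP_l.
\end{equation}

Let $z\in\{z_j,\bar z_j\}$, $R=R(z)$, and $g=g(z)$. We have $R-g=g(XR-gR)$. For the Gaussian ensemble,
\begin{gather*}
\sum_\alpha\E\xi_\alpha^2\;\Delta_\alpha P\Delta_\alpha=\Tr P+(2-\beta)P^T,\\
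\sum_\alpha\E\xi_\alpha^2\;\Tr(\Delta_\alpha P)\,\Delta_\alpha=P+(2-\beta)P^T.
\end{gather*}
Gaussian integration by parts therefore gives
\begin{align*}
\E\big(t_j\Tr P_j(R-g)\,e^{\ii uY}\big)={}&gt_j\,\E\Big[\Big(\big(\tfrac1N\Tr R-g\big)\Tr P_jR+\tfrac{2-\beta}N\Tr P_jR^2\Big)e^{\ii uY}\Big]\\
&+\frac{\ii ug}\beta\sum_l\sum_{z'\in\{z_l,\bar z_l\}}s_js_l\,\E\big(\Tr(P_jR'P_lR'R)\,e^{\ii uY}\big),
\end{align*}
where $R'=R(z')$.

For deterministic bounded $x$, we have $\|Rx\|^2\le CN\Psi(z_j)^2\le C/s_j^2$ w.o.p. With (\ref{iso}), this shows that the first line is $O(N^{-\delta/2}+1/t_j)$. It also shows that $s_js_l\Tr(P_jR'P_lR'R)$ is bounded w.o.p. So it suffices to evaluate the latter in probability.

By the resolvent identity and $z=g+1/g$,
\[
\langle x,R'Ry\rangle=\frac{g(z)g(z')}{1-g(z)g(z')}\langle x,y\rangle-\frac{e(z)-e(z')}{z-z'},
\]
with a derivative in the last term if $z=z'$. By symmetry, suppose that $d_j\le d_l$. Either $z$ lies in the disc of radius $\kappa_l/4$ around $\rho_l$, or $|z-z'|\ge\kappa_l/8$. In both cases, Lemma \ref{lem:unif} bounds the last term by $O_*(1/(t_j\kappa_l))$. After multiplication by $s_js_l$, this is $O_*(N^{-3\gamma/2})$.

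Since $\langle x,R'y\rangle=g_l\langle x,y\rangle+o_P(1)$, we conclude that
\[
\E\big(Ye^{\ii uY}\big)=\ii uv\,\E e^{\ii uY}+o(1),
\]
locally uniformly in $u$. Integrating this differential equation gives (\ref{cf}).
\end{proof}

\section{\bf Proof of Theorems \ref{thm:main} and \ref{thm:tight}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Ordered eigenvalues are Lipschitz functions of a Hermitian matrix. By Proposition \ref{prop:red}, it suffices to show that
\begin{equation}\label{goal}
\big(s_j\vartheta_j^2\,\Xi_j\big)_j\approx\big(s_jV_j\big)_j.
\end{equation}
Let $I=\{i:|U|_i>N^{-1/200}\}$, and let $J$ be its complement. Then $|I|\le rN^{1/100}$. We denote blocks of $X$ by $X_{II}$, $X_{JI}$, $X_{JJ}$, and the corresponding rows of $U_j$ by $U_j^I$, $U_j^J$. Let $\mathcal F$ be the $\sigma$-field generated by $X_{II}$ and $X_{JI}$.

\smallskip
\emph{Step 1: removal of the rows in $I$.} By (\ref{tail1}), the off-diagonal entries of $W$ are bounded in $L^q$ for every $q<4$, and the diagonal entries are bounded in $L^p$ for every $p<2$. By (\ref{vBE}), each entry of the three matrices below has $L^p$ norm $O(N^{1/p-1})$ for $1<p<2$. Hence
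\begin{equation}\label{small}
\|X_{II}\|+\|X_{JI}^*X_{JI}-1\|+\|X_{JI}^*U_j^J\|=O_*(|I|^2N^{-1/2}).
\end{equation}
Likewise, $\E\|X_{JI}e_i\|_4\le\E\|X_{JI}e_i\|_q\le CN^{1/q-1/2}$ for $2<q<4$. So, with probability tending to one, the $\mathcal F$-measurable matrices
\[
\tU_j=U_j^J+g_jX_{JI}U_j^I
\]
have bounded norm, and their columns have $\ell^4$ norm $O(N^{-1/400})$.

Put $R_J=(\rho_j-X_{JJ})^{-1}$ and $\cE_J=R_J-g_j$. Lemmas \ref{lem:unif} and \ref{lem:clt} apply to the resolvent $R^\circ$ of the Wigner matrix $W_{JJ}/\sqrt{|J|}$, which is independent of $\mathcal F$. We have $R_J=\varsigma R^\circ(\varsigma\rho_j)$ with $\varsigma=\sqrt{N/|J|}=1+O(|I|/N)$. Note that $\varsigma g(\varsigma\rho_j)-g_j=O(|I|/t_j^2)$ and $N\kappa_j\ge cN^{1/3}$. By Lemma \ref{lem:unif},
\[
\langle x,\cE_Jy\rangle=\langle x,(R^\circ(\rho_j)-g_j)y\rangle+O_*(N^{-1/4}/t_j)
\]
for bounded $\mathcal F$-measurable $x,y$. The change of normalization is therefore harmless. Conditioning on $\mathcal F$ and summing the bound of Lemma \ref{lem:unif} over the entries, we also get
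\begin{equation}\label{small2}
\|X_{JI}^*\cE_JX_{JI}\|+\|X_{JI}^*\cE_JU_j^J\|=O_*(|I|^2/t_j).
\end{equation}

The Schur complement formula reads
\[
U_j^*R(\rho_j)U_j=U_j^{J*}R_JU_j^J+\big(U_j^I+X_{JI}^*R_JU_j^J\big)^*(\vartheta_j-S)^{-1}\big(U_j^I+X_{JI}^*R_JU_j^J\big),
\]
where $S=X_{II}+g_j(X_{JI}^*X_{JI}-1)+X_{JI}^*\cE_JX_{JI}$. Expand to first order in $S$ and $X_{JI}^*R_JU_j^J$. By (\ref{small}) and (\ref{small2}), the remainder is $O_*(|I|^4/t_j^2)$, which is negligible on the scale $1/t_j$.

Write $\sqrt N(X_{JI}^*X_{JI}-1)=D'+\mathcal O-|I|/\sqrt N$, where $D'$ is diagonal, $\mathcal O$ has zero diagonal, and
\[
D'_{ii}=\frac1{\sqrt N}\sum_{n\in J}(|W_{ni}|^2-1),\qquad\mathcal O_{ii'}=\frac1{\sqrt N}\sum_{n\in J}\overline{W_{ni}}\,W_{ni'}.
\]
Collecting the terms that contain $\cE_J$, we obtain
\begin{gather}
s_j\vartheta_j^2\Xi_j=t_j\vartheta_j^2\,\tU_j^*\cE_J\tU_j+s_j\Lambda_j+s_jg_jU_j^{I*}\mathcal OU_j^I+o_P(1),\label{dec}\\
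\Lambda_j=U_j^*WU_j-U_j^{J*}W_{JJ}U_j^J+g_jU_j^{I*}D'U_j^I.\notag
\end{gather}
The matrices $\Lambda_j$ and $\mathcal O$ are $\mathcal F$-measurable.

\smallskip
\emph{Step 2: the first term of (\ref{dec}).} Put $\mathsf a_{jl}=U_j^{I*}U_l^I$ and $\mathsf b_{jl}=U_j^{J*}U_l^J$. Their sum is the identity if $j=l$, and zero otherwise. By (\ref{small}),
\[
\tU_j^*\tU_l=\mathsf b_{jl}+g_jg_l\,\mathsf a_{jl}+o_P(1).
\]
For $i\in I$, we have $\|M_3e_i\|^2\le CN$ and $\E\|(M_3)_{JJ}X_{JI}e_i\|^2\le CN$. Hence
\[
N^{-1}\tU_j^*(M_3)_{JJ}\tU_j=N^{-1}U_j^*M_3U_j+o_P(1).
\]
Lemma \ref{lem:clt} holds for every deterministic sequence satisfying its hypotheses, hence uniformly, and we apply it conditionally on $\mathcal F$. It shows that, in the sense of $\approx$, the first term of (\ref{dec}) may be replaced by $s_j(G_j^{(1)}+g_j^2N^{-1}U_j^*M_3U_j)$. Here $G^{(1)}$ is centered, Gaussian, and independent of $\mathcal F$. With the notation $q_{jl}(\mathsf c)=\Tr B_j\mathsf cB_l\mathsf c^*$, its law is given by
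\begin{equation}\label{G1}
\V\sum_j\Tr B_jG_j^{(1)}=\frac2\beta\sum_{j,l}\frac{q_{jl}(\mathsf b_{jl}+g_jg_l\mathsf a_{jl})}{1-g_jg_l}.
\end{equation}

\emph{Step 3: the term containing $\mathcal O$.} For $n\in J$, let $\xi_n$ and $\zeta_n$ be the contributions of $(W_{ni})_{i\in I}$ to the vectors $(s_jg_jU_j^{I*}\mathcal OU_j^I)_j$ and $(s_j\Lambda_j)_j$, respectively. We regard them as real vectors. The pairs $(\xi_n,\zeta_n)$ are independent of each other, of $W_{II}$, and of $G^{(1)}$.

Each term of $\xi_n$ contains two distinct centered entries, whereas $\zeta_n$ is a sum of functions of single entries. So $\E\xi_n=0$ and $\E(\xi_n\otimes\zeta_n)=0$. Moreover,
\[
\|\xi_n\|_{L^{7/2}}\le C|I|^2N^{-1/2},\qquad\|\zeta_n\|_{L^{7/4}}\le C|I|\big(|U|_n+N^{-1/2}\big).
\]
If $F$ has three bounded derivatives, then
\begin{align*}
F(x+\zeta+\xi)={}&F(x+\zeta)+F'(x)\xi+F''(x)(\xi,\zeta)+\tfrac12F''(x)(\xi,\xi)\\
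&+O\big(|\xi|^3+|\xi|^2|\zeta|^{1/4}+|\xi||\zeta|^{5/4}\big).
\end{align*}
Replace the $\xi_n$, one at a time, by centered Gaussian vectors with the same covariances, independent of everything else. The expectations of the explicit terms do not change. By H\"older's inequality and $\sum_n|U|_n^2=r$, the total error is $O(|I|^6N^{-1/8})=o(1)$.

Thus $g_jU_j^{I*}\mathcal OU_j^I$ may be replaced by a centered Gaussian matrix $G_j^{(2)}$, with $G^{(2)}$ independent of $\mathcal F$ and $G^{(1)}$. Up to the factor $|J|/N\to1$, the matrix $\mathcal O$ has the covariance of the off-diagonal part of $W^G_{II}$. We may therefore take
\begin{equation}\label{G2}
\V\sum_j\Tr B_jG_j^{(2)}=\frac2\beta\Big[\sum_{j,l}g_jg_l\,q_{jl}(\mathsf a_{jl})-\sum_{i\in I}\Big(\sum_jg_j(U_jB_jU_j^*)_{ii}\Big)^2\Big].
\end{equation}
We have shown that
\begin{equation}\label{left}
\big(s_j\vartheta_j^2\Xi_j\big)_j\approx\Big(s_j\big(\Lambda_j+g_j^2N^{-1}U_j^*M_3U_j+G_j^{(1)}+G_j^{(2)}\big)\Big)_j.
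\end{equation}

\emph{Step 4: identification with $V_j$.} First, $U_j^*DU_j-U_j^{I*}D'U_j^I=o_P(1)$. Indeed, $\sum_{i\in I}\E|D_{ii}-D'_{ii}|\le2|I|^2N^{-1/2}$. Also, (\ref{vBE}) with $p$ close to $2$ gives
\[
\E\|U_j^{J*}D_{JJ}U_j^J\|^p\le CN^{1-p/2}\sum_{n\in J}|U|_n^{2p}\le CN^{1-p/2-(p-1)/100}\to0.
\]

Next, the matrices $U_j^{J*}W_{JJ}U_j^J$ are independent of $\mathcal F$. Since $\sum_{n\in J}|U|_n^3\to0$, the contribution of the diagonal of $W_{JJ}$ tends to zero in $L^{3/2}$ by (\ref{vBE}). For the same reason, Lyapunov's central limit theorem applies to the off-diagonal part. Hence
\begin{equation}\label{right}
(s_jV_j)_j\approx\Big(s_j\big(\Lambda_j+g_j^2N^{-1}U_j^*M_3U_j+G_j^{(3)}+\Gamma_j\big)\Big)_j.
\end{equation}
Here $G^{(3)}$ is centered, Gaussian, and independent of $\mathcal F$ and $\Gamma$, with
\[
\V\sum_j\Tr B_jG_j^{(3)}=\frac2\beta\sum_{j,l}q_{jl}(\mathsf b_{jl}).
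\]

Every quadratic form $q$ satisfies
\[
\frac{q(\mathsf b+x\mathsf a)}{1-x}+x\,q(\mathsf a)=q(\mathsf b)+\frac x{1-x}\,q(\mathsf a+\mathsf b),\qquad0<x<1.
\]
For $q=q_{jl}$ and $x=g_jg_l$, the last term equals $\delta_{jl}\Tr B_j^2/(\vartheta_j^2-1)$. Now compare (\ref{G1}) and (\ref{G2}) with (\ref{Gamma}). The covariances of $G^{(1)}+G^{(2)}$ and $G^{(3)}+\Gamma$ differ only by the terms with $i\in J$ in (\ref{Gamma}), whose sum is $O(N^{-1/100})$. So the right sides of (\ref{left}) and (\ref{right}) are equivalent, and (\ref{goal}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
For fixed $\Theta$, the matrix $V_j-g_jU_j^*DU_j$ is bounded in $L^1$. By Theorem \ref{thm:main}, it suffices to study $U_j^*DU_j$. Put
\[
p_i=(U_jU_j^*)_{ii},\qquad a_{in}=\frac{p_i+p_n}{\sqrt N},\qquad\chi_{in}=|W_{in}|^2.
\]
Then $0\le p_i\le1$, $\sum_ip_i=|\pi_j|$, and
\[
\Tr U_j^*DU_j=\sum_{i<n}a_{in}(\chi_{in}-1),\qquad\sum_{i<n}a_{in}^2=\sum_ip_i^2+O(1/N).
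\]
Omit the terms with $a_{in}=0$, and truncate $\chi_{in}$ at $1/a_{in}\ge\sqrt N/2$. Since $\P(\chi_{12}>x)=o(x^{-2})$,
\[
\sum_{i<n}\Big(\P(\chi_{in}>1/a_{in})+a_{in}\E\big(\chi_{in}\mathbf 1_{\chi_{in}>1/a_{in}}\big)\Big)=o(1)\sum_{i<n}a_{in}^2\to0.
\]
So $\Tr U_j^*DU_j=S_N+o_P(1)$, where $S_N$ is the sum of the truncated and centered terms. These are independent and bounded by one.

The function $v(x)=\E(\chi_{12}^2\mathbf 1_{\chi_{12}\le x})$ satisfies $|v(x)-v(x')|\le C(1+|\log(x/x')|)$, by a dyadic decomposition. In particular, $v(\sqrt N)=O(\log N)$. Hence
\begin{align*}
\V S_N&=\sum_{i<n}a_{in}^2\,v(1/a_{in})+O(1)\\
&=b_N^2+O\Big(1+\frac1N\sum_{i<n}(p_i+p_n)^2|\log(p_i+p_n)|\Big)=b_N^2+O(1).
\end{align*}
Along any subsequence on which $b_N\to\infty$, Lindeberg's theorem shows that $S_N/b_N$ is asymptotically standard normal. This proves the last assertion of the theorem. It also shows that tightness fails if $b_N$ is unbounded.

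Suppose that $b_N$ is bounded. Each entry of $U_j^*DU_j$ has the form $\sum_{i<n}a_{in}'(\chi_{in}-1)$ with $|a_{in}'|\le a_{in}$. After the same truncation its variance is at most $\V S_N=O(1)$, so it is tight.
\end{proof}

\section{\bf Appendix}

We state here the standard results used above.

\emph{Local laws.} Let $W$ be light, and let $\epsilon>0$. Uniformly in $z=E+\ii\eta\in\cD_\delta$ and in deterministic $x,y\in\C^N$, w.o.p.
\begin{equation}\label{iso}
|\langle x,(R(z)-g(z))y\rangle|\le N^\epsilon\Psi(z)\|x\|\|y\|,\qquad\Big|\frac1N\Tr R(z)-g(z)\Big|\le\frac{N^\epsilon}{N\eta}.
\end{equation}
These are \cite[Theorem 2.2]{KY1} and \cite[Theorem 2.1]{EYY}. The control parameter in \cite{KY1} is $\Psi+1/(N\eta)$. By (\ref{img}), it is at most $2\Psi=O(N^{-1/3})$ on $\cD_\delta$, a range in which \cite{KY1} needs no condition on the third moments.

\emph{The Helffer--Sj\"ostrand formula.} Let $h$ be smooth and supported in $[-1,1]$. There is a complex measure $\mu$ on the square $|\Re w|,|\Im w|\le1$ such that
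\begin{equation}\label{HS}
h(x)=\int\frac{d\mu(w)}{w-x}\quad(x\in\R),\qquad\int d\mu=0,\qquad\int\frac{d|\mu|(w)}{|\Im w|^4}<\infty.
\end{equation}
One takes $d\mu=-\pi^{-1}\partial_{\bar w}\tilde h\,d^2w$, where $\tilde h$ is a compactly supported almost analytic extension of order four; see \cite{Dav}. The total mass vanishes because $\tilde h$ has compact support.

\emph{Block perturbations.} Let $H_1,H_2$ be Hermitian matrices whose spectra are at distance $h>0$. The ordered eigenvalues satisfy \cite{M}
\begin{equation}\label{block}
\left|\lambda_a\begin{pmatrix}H_1&P^*\\P&H_2\end{pmatrix}-\lambda_a\begin{pmatrix}H_1&0\\0&H_2\end{pmatrix}\right|\le\frac{\|P\|^2}h.
\end{equation}

\emph{The von Bahr--Esseen inequality} \cite{vBE}. For independent, centered, real or complex variables $\xi_n$ and $1\le p\le2$,
\begin{equation}\label{vBE}
\E\Big|\sum_n\xi_n\Big|^p\le C\sum_n\E|\xi_n|^p.
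\end{equation}

\emph{The relation $\approx$.} By its definition, the relation is preserved under uniformly Lipschitz maps, under adding $o_P(1)$, and under adding the same independent vector to both sides. By mollification, it suffices to check it uniformly over functions that are bounded by one together with their first three derivatives. If one of the sequences is tight, it follows from the pointwise convergence to zero of the difference of the characteristic functions, by L\'evy's theorem along subsequences.

\end{document}
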